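\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Sharp Decay Estimates for Defective ODEs: a Short Proof, with Applications to Local Sensitivity Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the decay estimate of Arnold, Jin and W\"ohrer for defective linear ODEs, including its explicit constant and the free weights that make it uniform in non-defective limits. The proof uses one time-independent norm and needs no induction over the Jordan chains. It replaces a factor that grows super-exponentially with the defect by $e^2$.

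As applications we recover their sensitivity estimates for a convection-diffusion equation (now for derivatives of any order), the two velocity BGK model and a Fokker--Planck equation. In each of them, defective and non-defective parameter values are covered by the same computation.
\end{abstract}

\tableofcontents

\section{Introduction}

The coefficients of a kinetic model are rarely known exactly. One therefore lets them depend on a parameter $z$ and studies the $z$-derivatives of the solution. After a decomposition into modes, the solution and these derivatives solve triangular ODE systems $\dot x=-Cx$ with repeated eigenvalues. Such systems are typically defective, and their Jordan structure changes with $z$. A useful decay estimate must give the correct polynomial factor in front of the exponential, with a constant that stays bounded when the defect disappears.

For a single matrix, the order of decay is classical. It follows by expanding the exponential of the nilpotent part, and bounds of this kind, based on the Jordan or the Schur form, can be found in \cite{VL,MVL}. The Jordan bound involves the condition number of the Jordan basis, which blows up in a non-defective limit. The Schur bound avoids this, but in general its polynomial has too high a degree.

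A second line of work uses norms adapted to $C$. Arnold and Erb \cite{AE} built such norms from weighted Jordan chains and obtained the sharp exponential rate for Fokker--Planck equations whose spectral gap is non-defective. For a defective gap, Monmarch\'e \cite{Mo} obtained the sharp polynomial factor from a time-dependent functional. Arnold, Jin and W\"ohrer \cite{AJW} carried his construction over to ODEs and added free weights. Their main result, Theorem 2.8 of \cite{AJW}\footnote{Statement numbers refer to the arXiv version of \cite{AJW}.}, is the estimate
\[
|x(t)|_2^2\le \mathscr C\,(1+t^{2(M-1)})\,e^{-2\mu t}\,|x(0)|_2^2,
\]
where $\mu$ is the spectral gap, $M-1$ is its defect, and $\mathscr C$ is explicit in the weights. Their proof constructs a Lyapunov matrix $P(t)$, bounds its rank-one parts from below by an inequality with a free parameter, and then runs an induction along each Jordan chain, optimizing the parameter at every step. We know of no other proof of this quantitative statement.

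In \S\ref{sec:ODE} we show that none of these steps is needed. We take the classical expansion, which \cite[Remark 2.10]{AJW} records in unweighted form and sets aside because of its constant, and we measure it in the fixed norm given by $P(0)$. In this norm each power of the nilpotent part is a weighted shift, whose squared norm is a quotient of two weights. The triangle inequality then gives the theorem with a smaller constant. The expansion and the weighted norm are both known; our contribution is the observation that together they already give the full result. We also correct an indexing slip in the definition of $P(0)$, see Appendix \ref{app}.

In \S\ref{sec:cd}--\S\ref{sec:fp} we derive the four PDE theorems of \cite{AJW} by estimating the modal propagators in the same direct way. That Duhamel's formula offers such a route for the first and the third model was pointed out in \cite[\S3.3 and Remark 5.3]{AJW}. No result from the literature is used in our proofs, apart from the Jordan normal form and standard facts on Fourier and Hermite expansions.

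\section{Weighted norms for defective ODEs}\label{sec:ODE}

\subsection{Construction of the norm}\label{sec:norm}

Let $C\in\C^{d\times d}$, let $\mu>0$ be the smallest real part of its eigenvalues, and consider
\begin{equation}\label{ODE}
\dot x(t)=-Cx(t),\qquad t\ge0.
\end{equation}
Fix any Jordan basis of $C^H$. It consists of chains $v_n^{(0)},\dots,v_n^{(l_n-1)}$, $n=1,\dots,N$, with
\begin{equation}\label{chain}
C^Hv_n^{(k)}=\overline{\lambda_n}\,v_n^{(k)}+v_n^{(k-1)},\qquad v_n^{(-1)}:=0.
\end{equation}
Put $M:=\max\{l_n\mid \re\lambda_n=\mu\}$ and $I_\mu:=\{n\mid l_n>1,\ \re\lambda_n=\mu\}$. We attach a weight $\beta_n^m>0$ to $v_n^{(m-1)}$, following the three cases of \cite{AJW}.

\medskip\noindent\textbf{Case 1: $l_n=1$.} The weight is arbitrary.

\medskip\noindent\textbf{Case 2: $l_n>1$ and $\re\lambda_n>\mu$.} We use the coefficients from \cite[Lemma 4.3]{AE}. With $\tau_n:=2(\re\lambda_n-\mu)$, $\gamma_1:=1$, $\gamma_{j+1}:=1+\gamma_j^2$ and an arbitrary $\beta_n>0$, let
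\begin{equation}\label{weights}
\beta_n^{l_n+1-j}:=\beta_n\,\gamma_j\,\tau_n^{2(1-j)},\qquad j=1,\dots,l_n.
\end{equation}
(In \cite{AJW} these numbers are printed in the opposite order, for which the theorem fails; see Appendix \ref{app}.)

\medskip\noindent\textbf{Case 3: $n\in I_\mu$.} All weights are arbitrary.

\medskip\noindent The positive definite matrix
\[
P:=\sum_{n=1}^N\sum_{m=1}^{l_n}\beta_n^m\,v_n^{(m-1)}\big(v_n^{(m-1)}\big)^H
\]
is the matrix $P(0)$ of \cite{AJW}. We write $|x|_P^2:=x^HPx$ and $\kappa:=\lambda^P_{\max}/\lambda^P_{\min}$. Finally, let $\rho_0:=1$ and
\[
\rho_j:=\max_{n\in I_\mu,\ 1\le k\le l_n-j}\sqrt{\frac{\beta_n^{k+j}}{\beta_n^k}}\quad(1\le j<M),\qquad
\rho:=\max_{0\le j<M}\rho_j,\qquad
q(t):=\sum_{j=0}^{M-1}\rho_j\frac{t^j}{j!}.
\]

\subsection{The decay estimate}

\begin{theorem}\label{main}
Every solution of \eqref{ODE} satisfies, for all $t\ge0$,
\begin{equation}\label{Pest}
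|x(t)|_P\le q(t)\,e^{-\mu t}\,|x(0)|_P
\end{equation}
and
\begin{equation}\label{Eest}
|x(t)|_2^2\le\mathscr C\,(1+t^{2(M-1)})\,e^{-2\mu t}\,|x(0)|_2^2,\qquad
\mathscr C:=\begin{cases}\kappa,&M=1,\\ e^2\kappa\rho^2,&M\ge2.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Fix one chain and drop the index $n$. Set $\xi_m:=(v^{(m-1)})^Hx$ and $\|\xi\|^2:=\sum_{m=1}^l\beta^m|\xi_m|^2$. By \eqref{chain},
\[
\dot\xi=-(\lambda I+S)\xi,\qquad S(\xi_1,\dots,\xi_l):=(0,\xi_1,\dots,\xi_{l-1}).
\]
Since $|x|_P^2$ is the sum of $\|\xi\|^2$ over all chains, it suffices for \eqref{Pest} to show $\|\xi(t)\|\le q(t)e^{-\mu t}\|\xi(0)\|$.

In Cases 1 and 3 we have $S^M=0$, and $\|S^j\xi\|^2=\sum_{k=1}^{l-j}\beta^{k+j}|\xi_k|^2\le\rho_j^2\|\xi\|^2$ for $j<M$. Hence
\begin{equation}\label{key}
\|\xi(t)\|=\Big\|e^{-\lambda t}\sum_{j=0}^{M-1}\frac{(-t)^j}{j!}S^j\xi(0)\Big\|\le q(t)\,e^{-\mu t}\,\|\xi(0)\|.
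\end{equation}

In Case 2 put $\eta_j:=\sqrt{\beta_n}\,\tau^{1-j}|\xi_{l+1-j}|$, so that $\|\xi\|^2=\sum_j\gamma_j\eta_j^2$ by \eqref{weights}. Then
\begin{align*}
\frac{d}{dt}\|\xi\|^2+2\mu\|\xi\|^2
&=-\tau\|\xi\|^2-2\sum_{m=2}^l\beta^m\re(\overline{\xi_m}\,\xi_{m-1})\\
&\le-\tau\Big[\sum_{j=1}^l\gamma_j\eta_j^2-2\sum_{j=1}^{l-1}\gamma_j\eta_j\eta_{j+1}\Big]
=-\tau\Big[\sum_{j=1}^{l-1}(\eta_j-\gamma_j\eta_{j+1})^2+\eta_l^2\Big]\le0.
\end{align*}
So $\|\xi(t)\|\le e^{-\mu t}\|\xi(0)\|$, and \eqref{Pest} follows because $q\ge1$.

Passing to the Euclidean norm gives $|x(t)|_2^2\le\kappa\,q(t)^2e^{-2\mu t}|x(0)|_2^2$. This implies \eqref{Eest}, since $q=1$ for $M=1$ and $q(t)\le e\rho\max\{1,t^{M-1}\}$ for $M\ge2$.
\end{proof}

\begin{remark}\label{compare}
Theorem \ref{main} contains Theorem 2.8 of \cite{AJW}. The constant stated there is $\kappa$ for $M=1$, and for $M\ge2$ it is
\[
2c_M\,\kappa\,\max_{n\in I_\mu}\sum_{m=1}^{l_n}\frac{\beta_n^m}{\min_{k\le m}\beta_n^k},\qquad
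c_M=2^{M-2}\prod_{j=1}^{M-1}(4j^2-1)\,\prod_{j=2}^M\sum_{k=1}^j\frac1{[(j-k)!]^2}.
\]
The largest single summand $\beta_n^m/\min_{k\le m}\beta_n^k$ equals $\rho^2$, and $2c_M\ge 2c_2=12>e^2$. So our constant is smaller for every choice of chains and weights. For $M=2,3,4$ the factor $2c_M$ equals $12$, $810$ and $129150$.
\end{remark}

\begin{remark}
Estimate \eqref{Pest} is optimal up to the factor $M$, at every time and for all weights. Indeed, let $M\ge2$, let $(n,k)$ attain the maximum in $\rho_j$ (any pair with $n\in I_\mu$ if $j=0$), and let $\xi_k$ of the chain $n$ be the only non-zero coordinate of $x(0)$. Then $|\xi_{k+j}(t)|=e^{-\mu t}\frac{t^j}{j!}|\xi_k(0)|$. Thus the operator norm induced by $|\cdot|_P$ satisfies
\[
\frac{q(t)}M\le\max_{0\le j<M}\rho_j\frac{t^j}{j!}\le e^{\mu t}\,|e^{-Ct}|_P\le q(t).
\]
For $M=1$ an eigenvector of $C$ gives equality in \eqref{Pest}.
\end{remark}

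\begin{remark}
The functional $|x|_{P(t)}^2$ of \cite{AJW} arises from $|x|_P^2$ by replacing $\|\xi\|^2$ with $\|e^{tS}\xi\|^2$ on the chains in $I_\mu$ (cf.\ Remark 2.3 there). To bound it from below is to bound the inverse $e^{-tS}$ from above. The induction in \cite{AJW} does this one coordinate at a time, while \eqref{key} writes the inverse down. As \eqref{key} is insensitive to the sign in front of $S$, we also get
\[
q(t)^{-2}P\le P(t)\le q(t)^2P,\qquad t\ge0.
\]
This is an inequality between matrices. It therefore remains available when $P(t)$ is used inside a modified Fisher information, where no solution formula is at hand.
\end{remark}

\subsection{Non-defective limits and families of ODEs}

\begin{example}
Let $C_\epsilon=\left(\begin{smallmatrix}1&\epsilon\\0&1\end{smallmatrix}\right)$ with $\epsilon\in\R\setminus\{0\}$, as in \cite[Example 2.11]{AJW}. The chain $(0,1)^T$, $(1/\epsilon,0)^T$ with the weights $1$, $\epsilon^2$ gives $P=I$, and \eqref{Pest} reads
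\[
|x(t)|_2\le(1+|\epsilon|t)\,e^{-t}\,|x(0)|_2.
\]
For $\epsilon\to0$ this tends to the exact decay law of the limit equation. It also implies the refined bound $2(1+\epsilon^2t^2)e^{-2t}$ for the squared norm in \cite[Remark 2.12]{AJW}.\hfill$\Diamond$
\end{example}

To compare modes with different rates we shall use
\[
\phi_r(s):=e^{-s}\sum_{j=0}^r\frac{s^j}{j!},\qquad s\ge0.
\]
This function is decreasing, because $\phi_r'(s)=-e^{-s}s^r/r!$.

In the next three sections, solutions are understood in the $L^2$ sense, that is, through their modes. All bounds are proved for fixed $z\in\R$ with constants independent of $z$, so one may take the supremum over $z$ on both sides.

\section{Convection-diffusion equations with uncertain coefficients}\label{sec:cd}

Consider
\begin{equation}\label{cd}
\partial_tu=-a(z)\partial_xu+b(z)\partial_x^2u,\qquad x\in\T^1,
\end{equation}
with initial data of mean $1$ for every $z$. For $r\ge1$, the vector $y:=(u,\partial_zu,\dots,\partial_z^ru)^T$ solves the system obtained by differentiating \eqref{cd} up to $r$ times in $z$. Its zeroth Fourier mode is constant and equals $y^\infty:=(1,0,\dots,0)^T$. For $k\ne0$ put $\lambda_k:=b+ia/k$. By the Leibniz rule,
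\[
\dot y_k=-k^2(\lambda_kI+S_k)y_k,\qquad (S_k)_{pm}:=\binom pm\partial_z^{p-m}\lambda_k\quad(0\le m<p\le r),
\]
and all other entries of $S_k$ vanish. In particular $S_k^{r+1}=0$, whatever the rank of $S_k$ is.

\begin{theorem}
Let $a,b\in C^r(\R)$ have bounded derivatives of orders $1,\dots,r$, and let $b_0:=\inf b>0$. Then there is a constant $\mathscr C$, independent of $z$, such that
\[
\|y(t)-y^\infty\|_{L^2}^2\le\mathscr C\,(1+t^{2r})\,e^{-2b_0t}\,\|y(0)-y^\infty\|_{L^2}^2,\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
By assumption $L:=\sup_{k\neq0,\,z}|S_k(z)|_2$ is finite. Expanding as in \eqref{key}, we find for $k\ne0$
\[
|e^{-k^2(\lambda_kI+S_k)t}|_2\le e^{-k^2b_0t}\sum_{j=0}^r\frac{(Lk^2t)^j}{j!}\le\max\{1,L/b_0\}^r\,\phi_r(k^2b_0t).
\]
Moreover $\phi_r(k^2b_0t)\le\phi_r(b_0t)\le e\max\{1,b_0\}^r\max\{1,t^r\}e^{-b_0t}$. Parseval's identity gives the claim.
\end{proof}

The cases $r=1$ and $r=2$ contain Theorems 3.1 and 3.3 of \cite{AJW}.

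\section{The two velocity BGK model with uncertain relaxation}\label{sec:bgk}

Next we consider
\begin{equation}\label{bgk}
\partial_tf_\pm\pm\partial_xf_\pm=\pm\frac{\sigma(z)}2(f_--f_+),\qquad x\in\T^1,
\end{equation}
where $f_++f_-$ has mean $1$ for every $z$, together with the equations for $g_\pm:=\partial_zf_\pm$. The vector $\Phi:=(f_+,f_-,g_+,g_-)^T$ has the steady state $\Phi^\infty:=(\frac12,\frac12,0,0)^T$. Let $u_k$ and $w_k$ be the Fourier modes of $(f_++f_--1,\,f_+-f_-)^T$ and $(g_++g_-,\,g_+-g_-)^T$. With $E:=\diag(0,1)$ they satisfy
\[
\dot u_k=-A_ku_k,\qquad \dot w_k=-A_kw_k-\sigma'Eu_k,\qquad A_k:=\begin{pmatrix}0&ik\\ ik&\sigma\end{pmatrix}.
\]

\begin{theorem}[{\cite[Theorem 4.1]{AJW}}]
Let $\sigma\in C^1(\R)$ with $\sigma_0:=\inf\sigma>0$, $\sigma_1:=\sup\sigma<2$ and $L:=\|\sigma'\|_\infty<\infty$. Put $K:=1+\sqrt{(2+\sigma_1)/(2-\sigma_1)}$. Then
\[
\|\Phi(t)-\Phi^\infty\|_{L^2}^2\le(K^2+K^4L^2)\,(1+t^2)\,e^{-\sigma_0t}\,\|\Phi(0)-\Phi^\infty\|_{L^2}^2,\qquad t\ge0.
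\]
\end{theorem}

\begin{proof}
For $k\ne0$ the matrix $T:=A_k-\frac\sigma2I$ satisfies $|T|_2\le|k|+\frac\sigma2$ and $T^2=-\omega^2I$, where $\omega:=\sqrt{k^2-\sigma^2/4}$. Hence $e^{-Tt}=\cos(\omega t)I-\omega^{-1}\sin(\omega t)T$ has norm at most $1+\sqrt{(2|k|+\sigma)/(2|k|-\sigma)}\le K$, and
\[
|e^{-A_kt}|_2\le Ke^{-\sigma t/2}.
\]
For $k=0$ the normalization keeps $u_0$ and $w_0$ in the range of $E$. There $A_0$ acts as multiplication by $\sigma$, so the same bound holds on this subspace. Now
\[
u_k(t)=e^{-A_kt}u_k(0),\qquad w_k(t)=e^{-A_kt}w_k(0)-\sigma'\int_0^te^{-A_k(t-s)}Ee^{-A_ks}u_k(0)\,ds
\]
yields $|(u_k,w_k)(t)|_2\le(K+K^2Lt)e^{-\sigma_0t/2}|(u_k,w_k)(0)|_2$ for all $k\in\Z$. The change of unknowns is $\sqrt2$ times an isometry, so the Cauchy--Schwarz inequality and Parseval's identity finish the proof.
\end{proof}

\section{Fokker--Planck equations with uncertain drift}\label{sec:fp}

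The last model, with $g:=\partial_zf$ and $x\in\R$, is
\begin{equation}\label{fp}
\partial_tf=\mathcal Lf:=\partial_x(\partial_xf+a(z)xf),\qquad \partial_tg=\mathcal Lg+a'(z)\,\partial_x(xf),
\end{equation}
where $\int f\,dx=1$ and $\int g\,dx=0$. The pair $\Phi:=(f,g)^T$ has the steady state $\Phi^\infty:=(f^\infty,\partial_zf^\infty)^T$ with $f^\infty:=\sqrt{a/2\pi}\,e^{-ax^2/2}$. In this section $\|\cdot\|$ is the norm of $L^2((f^\infty)^{-1})$.

The Hermite functions $h_k:=(-1)^k(a^kk!)^{-1/2}\partial_x^kf^\infty$, $k\ge0$, form an orthonormal basis of this space, and $\mathcal Lh_k=-akh_k$. Therefore
\[
\partial_x(xh_k)=a^{-1}(\mathcal Lh_k-\partial_x^2h_k)=-kh_k-\sqrt{(k+1)(k+2)}\,h_{k+2}.
\]
Let $(f_k,g_k)$ be the Hermite coefficients of $\Phi-\Phi^\infty$, which also solves \eqref{fp}. Then $f_0=g_0=0$ and, with $f_{-1}:=0$,
\[
\dot f_k=-akf_k,\qquad \dot g_k=-akg_k-a'\big(kf_k+\sqrt{k(k-1)}\,f_{k-2}\big),\qquad k\ge1.
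\]
Writing $s:=at$ and $\alpha:=a'/a$, we obtain $f_k(t)=e^{-ks}f_k(0)$ and
\begin{equation}\label{gk}
g_k(t)=e^{-ks}g_k(0)-\alpha\,ks\,e^{-ks}f_k(0)-\alpha\sqrt{k(k-1)}\,\frac{1-e^{-2s}}2\,e^{-(k-2)s}f_{k-2}(0).
\end{equation}

\begin{theorem}[{\cite[Theorem 5.2]{AJW}}]
Let $a\in C^1(\R)$ with $a_0:=\inf a>0$ and $A:=\|a'\|_\infty/a_0<\infty$. Then
\[
\|\Phi(t)-\Phi^\infty\|^2\le(1+a_0^2)(1+4A)^2\,(1+t^2)\,e^{-2a_0t}\,\|\Phi(0)-\Phi^\infty\|^2,\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
For $j\ge1$, both $e^{-js}$ and $jse^{-js}$ are at most $\phi_1(js)\le\phi_1(a_0t)$. The last term of \eqref{gk} is present only for $k\ge3$, and then $\sqrt{k(k-1)}\,(1-e^{-2s})/2\le ks\le3(k-2)s$. So the three coefficients in \eqref{gk} are bounded in modulus by $\phi_1(a_0t)$ times $1$, $A$ and $3A$, respectively. The triangle inequality in $\ell^2$ gives
\[
\|\Phi(t)-\Phi^\infty\|\le(1+4A)(1+a_0t)\,e^{-a_0t}\,\|\Phi(0)-\Phi^\infty\|,
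\]
and $(1+a_0t)^2\le(1+a_0^2)(1+t^2)$.
\end{proof}

The constant is at most $34\max\{1,a_0^2\}(1+A^2)$, whereas the one given in \cite{AJW} exceeds $168\max\{1,a_0^2\}(1+A^2)$.

\section{Conclusion}

The uniformity of the decay estimate of \cite{AJW} in non-defective limits comes from the weights alone, and not from the time dependence of the Lyapunov functional. Once the weights are built into a fixed norm, the finite exponential series of a shift gives the sharp order of decay, with a constant that has no further dependence on the defect.

In the three PDE models the modal propagators can be estimated without choosing Jordan chains at all. The resulting bounds involve only the size of the coupling terms, so a change of the Jordan structure with $z$ needs no separate treatment.

\appendix
\section{Appendix: the order of the weights in Case 2}\label{app}

In \cite[\S2.1]{AJW} the coefficient $\gamma_j\tau_n^{2(1-j)}$ is attached to $v_n^{(j-1)}$, while \eqref{weights} attaches it to $v_n^{(l_n-j)}$. The printed order is a slip. To see this, take
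\[
C=\begin{pmatrix}1&0&0\\0&5/4&0\\0&\sqrt8&5/4\end{pmatrix},
\]
for which $\mu=1$ and $M=1$. The chains of $C^H$ are $(e_1)$ and $(e_2,\,e_3/\sqrt8)$, and $\tau_2=\frac12$. The printed order gives the second chain the weights $1$ and $8$. With $\beta_1^1=\beta_2=1$ we would get $P=I$, and the theorem would assert $|x(t)|_2^2\le2e^{-2t}|x(0)|_2^2$. But the solution with $x(0)=e_2$ has $e^{2t}|x(t)|_2^2=(1+8t^2)e^{-t/2}$, which exceeds $5$ at $t=1$.

The order \eqref{weights} is the one used for the matrix $P_\epsilon$ in \cite[Example 2.5]{AJW}. It yields the inequality $C^HP_n+P_nC\ge2\mu P_n$ that \cite{AJW} requires of the contribution $P_n$ of such a chain to $P$, since this inequality is equivalent to $\frac d{dt}\|\xi\|^2\le-2\mu\|\xi\|^2$ along all solutions. Our proof uses nothing else about Case 2. Hence Theorem \ref{main} also holds for any other Case 2 weights that satisfy this inequality, including the printed ones whenever they do.

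\end{document}
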